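\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\kappa=\varkappa
\let\eps=\varepsilon
\let\phi=\varphi
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\XX{\mathcal X}
\def\conj{\overline}
\def\p{\partial}
\def\wt{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Convexity and continuous boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a bounded pseudoconvex domain in $\C^n$ whose boundary
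is locally the graph of a continuous function has a smooth bounded
strictly plurisubharmonic exhaustion function without critical points
near the boundary. If the closure of the domain is polynomially or
rationally convex, then it is ambiently isotopic to the closure of a
strictly pseudoconvex subdomain with the same convexity property.
The latter was previously known for $C^1$ boundaries.
Both results extend to a class of rough domains in Stein manifolds
that contains all Lipschitz domains.
\end{abstract}

\maketitle

\section*{Introduction}

A compact set $K\subset\C^n$ is {\it polynomially convex\/} if for every
$p\notin K$ there is a polynomial $P$ with $|P(p)|>\max_K|P|$.
It is {\it rationally convex\/} if the same holds with rational functions
regular on~$K$ in place of polynomials.
Symplectic and contact geometry place strong restrictions on the topology
of such sets in $\C^2$, see~\cite{NS, MT}, provided that the boundary
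is strictly pseudoconvex. Nemirovski, Reppekus, and Shcherbina
\cite[Theorem~A]{NRS} proved that a connected polynomially or rationally
convex set with $C^1$ boundary can be isotoped to one with smooth strictly
pseudoconvex boundary. Their argument depends on the continuity of
the unit normal.

We show that no normal is needed. A domain in $\C^n$ has
{\it $C^0$ boundary\/} if near each boundary point it is the subgraph of a
continuous function in some orthonormal coordinates. Nothing is assumed
about the modulus of continuity, so the boundary may have cusps and
infinite area.

\begin{mainthm}
\label{thmA}
Let $\Omega\subset\C^n$ be a bounded domain with $C^0$ boundary whose
closure $K$ is polynomially \textup{(}respectively, rationally\textup{)}
convex. There is an isotopy of homeomorphisms $h_\tau$ of $\C^n$,
$\tau\in[0,1]$, with $h_0=\id$ such that, for every $\tau>0$, the set
$h_\tau(K)\subset\Omega$ is polynomially \textup{(}respectively,
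rationally\textup{)} convex and is the closure of a smoothly bounded
strictly pseudoconvex domain diffeomorphic to~$\Omega$.
\end{mainthm}

The isotopy can be made arbitrarily small, and the resulting deformation
class of strictly pseudoconvex domains is canonical, see
Remark~\ref{canonical}. Theorem~\ref{thmA} is a special case of
Theorem~\ref{main} on holomorphically and meromorphically convex sets
in Stein manifolds. The hypothesis there is that the boundary is
{\it uniformly simple\/} (Definition~\ref{inward}). This holds for
$C^0$ boundaries in $\C^n$ and, in every Stein manifold, for boundaries
that are H\"older graphs of exponent $>\frac12$ in local holomorphic
coordinates. In particular, it holds for Lipschitz boundaries.

The analytic part of the argument applies to all pseudoconvex domains
with such boundaries. In $\C^n$, it gives the following result.

\begin{mainthm}
\label{thmB}
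For every bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^0$
boundary, there is a continuous function on $\conj\Omega$ that vanishes
on $\p\Omega$, is smooth, negative, and strictly plurisubharmonic
in~$\Omega$, and has no critical points near~$\p\Omega$.
\end{mainthm}

Thus $\Omega$ is a Stein manifold of finite type.
For $C^2$ boundaries, Theorem~\ref{thmB} follows from the work of
Diederich and Forn\ae ss~\cite{DF}. An unbounded exhaustion function without
critical points near a $C^1$ boundary is given by \cite[Proposition~5.5]{NRS}.
Bounded plurisubharmonic exhaustion functions were constructed for $C^1$,
Lipschitz, H\"older, and $C^0$ boundaries by Kerzman and Rosay~\cite{KR},
Demailly~\cite{D1}, Chen~\cite{Ch}, and Wang and Yang~\cite{WY}
(see also Harz~\cite{Har}), respectively, without any claim about critical
points. The last of these results is used in the proof of
Theorem~\ref{thmB} but not in that of Theorem~\ref{thmA}.

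The closest real-variable result is due to Ball and Zarnescu~\cite{BZ}.
They approximated $C^0$ domains in $\R^m$ by diffeomorphic smooth ones,
using the monotonicity of the boundary distance $d$ along the graph
directions. We follow them in making the flow of an inward vector field
the source of the isotopy. The difficulty in the complex setting is that
the derivative of $\log d$ along this field may be arbitrarily small, and on a
manifold it may have the wrong sign. It is therefore overwhelmed by the
terms that are added to patch plurisubharmonic functions together.
Our remedy is to replace a plurisubharmonic function $u$ by the envelope
$$
\sup\{u(g(z))+AT\},
$$
where $g$ runs over compositions of local holomorphic inward flows of
total duration~$T$. This formula is a classical way to produce Lyapunov
functions, cf.~\cite{Y}. The envelope is plurisubharmonic and decreases
at rate $A$ along each of the flows. Near the boundary, it differs from $u$ by
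an amount {\it independent of~$A$}, so $A$ can be chosen to exceed the cost
of patching.

The weakest boundary condition under which one may hope for an isotopy to
a smooth domain is local flatness. In Section~\ref{sec-flat}, we observe
that it suffices if $n\ne2$. This follows by combining the $h$-principle of
Cieliebak and Eliashberg~\cite{CE} with high-dimensional topology, and it
gives neither a small isotopy nor a subdomain.

\begin{mainthm}
\label{thmC}
Let $n\ne2$. A connected polynomially \textup{(}respectively,
rationally\textup{)} convex compact set in $\C^n$ is ambiently isotopic to
the polynomially \textup{(}respectively, rationally\textup{)} convex
closure of a smoothly bounded strictly pseudoconvex domain if and only if
it has locally flat boundary.
\end{mainthm}

Two questions remain open. We do not know whether Theorem~\ref{thmC} holds
for $n=2$, see Remark~\ref{Gompf}. Nor do we know whether Theorem~\ref{main}
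holds for all continuous graphs in arbitrary holomorphic coordinates,
see Example~\ref{non-uniform}.

\subsection*{Conventions}
We write psh for plurisubharmonic and `smooth' for~$C^\infty$.
Throughout, $M$ is a connected Stein manifold properly embedded in some $\C^N$,
with the induced Riemannian distance. Open balls are denoted by $B(p,r)$,
and $Q^r$ is the open $r$-neighbourhood of a set~$Q$.
The domain $\Omega$ is relatively compact in $M$, and
$d(z):=\dist(z,M-\Omega)$. Vector fields are real, and a field is called
holomorphic if its local flow $e^{sX}$ is. A continuous function is
strictly psh if locally it is the sum of a psh function and a smooth
strictly psh one.

\section{Domains with uniformly simple boundary}

\subsection{Inward systems}
Following \cite[Definition~2.1]{NRS}, we say that $\Omega$ has
{\it simple boundary\/} if $\p\Omega$ is covered by holomorphic charts
of the following kind. The chart is a box $B\times I$, where $v\in I$ is
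the imaginary part of the last coordinate and $x\in B$ stands for the
remaining real coordinates, and
\begin{equation}
\label{graph}
\Omega\cap(B\times I)=\{v<F(x)\}
\end{equation}
for a continuous function $F:\conj B\to I$. The flow of $-\p/\p v$ pushes
$\conj\Omega$ into $\Omega$ within the box. We need this property to
survive switching between charts.

Let $\XX=\{(U_j,X_j)\}_{j=1}^m$ consist of open sets $U_j$ covering
$\p\Omega$ and holomorphic vector fields $X_j$ on them.
An {\it $\XX$-path of duration $T$\/} is a continuous curve $[0,T]\to M$
made of finitely many integral arcs of the fields~$X_j$.

\begin{df}
\label{inward}
$\XX$ is an {\it inward system\/} if for every $t>0$ there is a compact
set $L_t\subset\Omega$ that contains the endpoints of all $\XX$-paths of
duration $\ge t$ starting in $\conj\Omega$. The boundary of $\Omega$ is
{\it uniformly simple\/} if it is simple and admits an inward system.
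\end{df}

It is enough to check the condition for all small $t$ and for paths of duration
exactly~$t$, since a longer path can be subdivided.

\begin{prop}
\label{examples}
Suppose that $\p\Omega$ is covered by finitely many open sets $U_j$, each
relatively compact in a chart as in~\eqref{graph}, and let $X_j=-\p/\p v$
in that chart. These fields form an inward system if either
\begin{itemize}
\item[(a)] $M=\C^n$ and all the charts are affine, or
\item[(b)] all the functions $F$ are H\"older with an exponent
$\alpha\in(\frac12,1]$.
\end{itemize}
\end{prop}

Case (a) covers $C^0$ boundaries in $\C^n$, because any real unit vector
is $\p/\p v$ in suitable unitary coordinates.

\begin{proof}
Choose $r>0$ so that each $U_j^r$ is relatively compact in its box.
Let $\gamma$ be an $\XX$-path of small duration $t$ from
$z\in\conj\Omega$, and let $t_j$ be the total time spent along~$X_j$.
The path stays in $B(z,r/2)$, so this ball lies in $U^r_j$ whenever $t_j>0$.

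Rearrange the path: starting from $z$, follow each $X_j$ once, for the
time~$t_j$, leaving the longest of these times to the end. The new path
also stays in $B(z,r/2)$, and it stays in $\conj\Omega$ by~\eqref{graph}.
Its endpoint therefore has the form
$$
z'=e^{sX_j}(y),\qquad y\in\conj\Omega\cap\conj{U_j^r},\quad t/m\le s\le t .
$$
All points of this form make up a compact subset of~$\Omega$.
In case (a), the flows are translations and $\gamma(t)=z'$, so we are done.

In case (b), let $(x,v)$ be the coordinates of $z'$, so that $v\le F(x)-s$.
If $(x',v')$ is a point of the box outside $\Omega$, then
$$
s\le F(x)-F(x')+v'-v\le \mathrm{const}\cdot|x-x'|^\alpha+|v-v'|.
$$
Hence, $d(z')\ge c\,t^{1/\alpha}$ with a uniform constant $c>0$.
In local coordinates, both $z'$ and $\gamma(t)$ equal
$z+\sum t_jX_j(z)+O(t^2)$, uniformly in~$\gamma$.
Since $1/\alpha<2$, we get $d(\gamma(t))\ge \frac c2\,t^{1/\alpha}$
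for small~$t$.
\end{proof}

\begin{exm}
\label{non-uniform}
The charts of a simple boundary need not give an inward system.
Suppose that $\Omega\subset\C$ coincides with $\{y>0\}$ near the origin,
where $z=x+iy$, and consider the fields $X_\pm$ given by $\dot z=\pm1+iz^2$.
Along their trajectories, $\dot y=x^2-y^2$ and $x$ has isolated zeros.
So each of them pushes $\conj\Omega$ into $\Omega$ and can be rectified
to give a chart as in~\eqref{graph}.
However, $X_++X_-$ vanishes at~$0$. Paths of a fixed duration that
start at $0$ and alternate rapidly between $X_+$ and $X_-$ end
arbitrarily close to~$0$. In this example there is a better choice of
charts, but we do not know whether there always is one.
\end{exm}

\subsection{Inward fields and collars}
Given an inward system, choose functions $\lambda_j\ge0$ in $C_c^\infty(U_j)$
with $\sum\lambda_j=1$ near $\p\Omega$. We call $X=\sum\lambda_jX_j$
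an {\it inward field}. It has compact support and hence a complete flow.
The next lemma parallels \cite[\S4]{BZ}.

\begin{lem}
\label{collar}
If $X$ is an inward field, then $e^{sX}(\conj\Omega)\subset\Omega$ for all
$s>0$. The map $H(p,s):=e^{sX}(p)$ is a homeomorphism of
$\p\Omega\times\R$ onto an open subset of $M$, and
$H^{-1}(\Omega)=\{s>0\}$.
\end{lem}

\begin{proof}
Let $y$ be a point near $\p\Omega$ and let $h>0$ be small. Starting from
$y$, follow $X_1,\ldots,X_m$ in turn for the times
$h\lambda_1(y),\ldots,h\lambda_m(y)$. This is an $\XX$-path of duration
$h$ that ends within $O(h^2)$ of $e^{hX}(y)$. Iterating the step, we find
a neighbourhood $V\supset\p\Omega$ and $t_0>0$ such that, for $z\in V$ and
$0<t\le t_0$, the point $e^{tX}(z)$ is a limit of endpoints of $\XX$-paths of
duration $t$ from~$z$. If $z\in V\cap\conj\Omega$, then
$e^{tX}(z)\in L_t\subset\Omega$. Hence, a trajectory starting in
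$\conj\Omega$ cannot meet $\p\Omega$ at a positive time, which proves the
first assertion.

It follows that $H(p,s)$ lies in $\Omega$ for $s>0$ and outside
$\conj\Omega$ for $s<0$. So $H$ is injective, and its image consists of the
points $z$ such that $e^{aX}(z)\notin\conj\Omega$ and $e^{bX}(z)\in\Omega$
for some $a<b$. These conditions are open in $z$ and confine the crossing
time to $(a,b)$. Thus, the image is open and $H^{-1}$ is continuous.
\end{proof}

\section{Monotone plurisubharmonic functions}

\subsection{Regularisation}
Richberg's approximation can be made to respect first order inequalities.
We follow the proof in \cite[Theorem~I.5.21]{D2}. The gradients are controlled
in the same way as in \cite[\S5.1]{NRS}.

\begin{lem}
\label{Richberg}
Let $\Psi$ be a locally Lipschitz strictly psh function on $\Omega$,
let $Y_1,\ldots,Y_m$ be smooth vector fields, and let $E_j$ be closed
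in~$\Omega$. Suppose that near each point of $E_j$, the derivative
$Y_j\Psi$ is a.\,e.\ bounded above by a negative constant.
Then for every continuous function $\kappa>0$ on $\Omega$, there is a smooth
strictly psh function $\phi$ such that $\Psi\le\phi\le\Psi+\kappa$ and
$Y_j\phi<0$ on $E_j$ for all~$j$.
\end{lem}

\begin{proof}
Take a locally finite family of closed coordinate balls
$D_\beta=\{|\zeta|\le2\}$ in $\Omega$ such that the concentric unit balls
cover~$\Omega$. We may assume that $Y_j\Psi\le-c_\beta<0$ a.\,e.\ near
$D_\beta$ whenever $D_\beta$ meets $E_j$. On $D_\beta$, set
$$
\phi_\beta:=\Psi\star k_\eps+\delta_\beta(2-|\zeta|^2),
$$
where $k_\eps$ is a standard mollifier. Since $\Psi$ is Lipschitz and
$Y_j$ is smooth,
$$
Y_j(\Psi\star k_\eps)(\zeta)
=\int d\Psi_{\zeta-\xi}\bigl(Y_j(\zeta)\bigr)\,k_\eps(\xi)\,d\xi
\le-c_\beta+O(\eps)
$$
if $D_\beta$ meets $E_j$. Choosing first $\delta_\beta$ and then $\eps$
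small, we arrange that $\phi_\beta$ is strictly psh, $Y_j\phi_\beta<0$ for
all such $j$, $3\delta_\beta<\kappa$ on $D_\beta$, and
$|\Psi\star k_\eps-\Psi|<\delta_\beta/4$.
With $\eta_\beta:=\delta_\beta/2$, we then have
\begin{align*}
\phi_\beta-\eta_\beta&>\Psi&&\text{for }|\zeta|\le1,\\
\phi_\beta+\eta_\beta&<\Psi&&\text{for }3\le|\zeta|^2\le4,\\
\phi_\beta+\eta_\beta&<\Psi+\kappa&&\text{on }D_\beta.
\end{align*}

Let $\phi$ be the regularised maximum of the $\phi_\beta$ with parameters
$\eta_\beta$, see \cite[Lemma~I.5.18]{D2}. By the first two inequalities,
it does not depend on $\phi_\beta$ near $\p D_\beta$, so it is smooth and
strictly psh. The first and third inequalities give $\Psi\le\phi\le\Psi+\kappa$.
The partial derivatives of the regularised maximum are non-negative and
sum to~$1$. Hence, $d\phi$ is a convex combination of the $d\phi_\beta$ at
every point, and $Y_j\phi<0$ on~$E_j$.
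\end{proof}

\subsection{Envelopes along inward paths}
\label{subsec-env}
Fix an inward system $\XX$ and compact sets $Q_j\subset U_j$.
Choose $r>0$ with $Q_j^{7r}\Subset U_j$ and smooth compactly supported fields
$Y_j$ on $M$ equal to $X_j$ on $Q_j^{7r}$.
Cover $\p\Omega$ by finitely many balls $B(p_a,r)$ with $p_a\in\p\Omega$, and set
$$
B_a:=B(p_a,2r),\qquad S_a:=\{j\mid Q_j\cap B(p_a,3r)\ne\varnothing\}.
$$
Then $Y_j=X_j$ on $B(p_a,4r)$ for $j\in S_a$, and
\begin{equation}
\label{common}
j\in S_a\quad\text{whenever}\quad Q_j^r\cap B_a\ne\varnothing .
\end{equation}

Let $G_a(T)$ be the set of all diffeomorphisms
$$
g=e^{t_kY_{j_k}}\circ\cdots\circ e^{t_1Y_{j_1}},\qquad
k\ge0,\quad j_i\in S_a,\quad t_i\ge0,\quad \textstyle\sum t_i=T.
$$
By Gronwall's inequality, there is $T_0>0$ such that every $g\in G_a(T)$
with $T\le T_0$ moves points by less than $r$, and both $g$ and $g^{-1}$ are
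$2$-Lipschitz. From now on, $T\le T_0$. Then $g$ is holomorphic on
$B(p_a,3r)$, and it takes each point of this ball to the end of an
$\XX$-path of duration $T$ starting at that point.

If $z\in\Omega\cap B_a$, then the ball $B(z,d(z)/2)$ lies in
$\Omega\cap B(p_a,3r)$, so $g$ maps it into~$\Omega$.
The image contains $B(g(z),d(z)/4)$. Therefore,
\begin{equation}
\label{depth}
d(g(z))\ge \tfrac14\,d(z)\qquad
\text{for } z\in\Omega\cap B_a,\ g\in G_a(T).
\end{equation}

Let us call a locally Lipschitz psh function $u$ on $\Omega$
{\it $C$-admissible\/} if
$$
u(g(z))\le u(z)+C
$$
for all $a$, $z$, and $g$ as in~\eqref{depth}. The following is the key step
in the paper.

\begin{prop}
\label{envelope}
For every $C>0$, there exist a compact set $L\subset\Omega$ and a constant
$C'>0$ with the following property. If $u$ is $C$-admissible, then on
$$
N_u:=\{z\in\Omega\mid u(z)>\max_L u+C'\}
$$
there is a locally Lipschitz strictly psh function $\Psi$ such that
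$u\le\Psi\le u+C'$ and $X_j\Psi\le-1$ a.\,e.\ on $N_u\cap Q_j^r$ for all~$j$.
\end{prop}

\begin{proof}
1) We first choose the constants. Take $\chi_a\in C_c^\infty(B_a)$ with
$0\le\chi_a\le1$ and $\chi_a=1$ on $B(p_a,r)$. For $C_1$ large enough,
all the functions
$$
\theta_a:=(C+2)\chi_a+C_1|z|^2
$$
are strictly psh on~$M$. Set
\begin{gather*}
A:=1+\max_{a,j}\,\max_M|Y_j\theta_a|,\qquad t:=\min\{T_0/2,\,1/A\},\\
L:=L_t\cup\Bigl(\Omega-\bigcup_a B(p_a,r)\Bigr),\qquad
C':=AT_0+C+1+\max_a\,\max_{\conj\Omega}\theta_a,
\end{gather*}
where $L_t$ is the compact set from Definition~\ref{inward}.

\smallskip
\noindent
2) For $z\in\Omega\cap B_a$, define
\begin{equation}
\label{ua}
u_a(z):=\sup\bigl\{u(g(z))+AT\mid 0\le T\le T_0,\ g\in G_a(T)\bigr\}.
\end{equation}
The functions $u\circ g$ are psh. They are locally uniformly bounded and
locally uniformly Lipschitz by~\eqref{depth}. Hence, $u_a$ is locally
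Lipschitz and psh. Taking $g=\id$ shows that $u_a\ge u$.

Let $z\in N_u\cap B_a$. If $T\ge t$, then $g(z)\in L$ and
$$
u(g(z))+AT\le\max_L u+AT_0<u(z).
$$
Thus, {\it only the terms with $T<t$ matter in~\eqref{ua}}.
Since $u$ is $C$-admissible and $At\le1$, it follows that
\begin{equation}
\label{bounded}
u\le u_a\le u+C+1\quad\text{on } N_u\cap B_a .
\end{equation}

Now let $j\in S_a$, and take $0<s\le T_0/2$ so small that
$z_s:=e^{sY_j}(z)$ lies in $N_u\cap B_a$. If $g\in G_a(T)$ with $T<t$, then
$g\circ e^{sY_j}\in G_a(T+s)$ and $T+s\le T_0$. Therefore,
$$
u(g(z_s))+AT\le u_a(z)-As .
$$
The supremum of the left-hand side over all such $g$ is $u_a(z_s)$.
By the choice of $A$, we conclude that
\begin{equation}
\label{descent}
(u_a+\theta_a)(z_s)\le(u_a+\theta_a)(z)-s .
\end{equation}

\smallskip
\noindent
3) For $z\in N_u$, set
$$
\Psi(z):=\max\{u_a(z)+\theta_a(z)\mid z\in B_a\}.
$$
Since $N_u\cap L=\varnothing$, every $z\in N_u$ has an index $b$ with
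$\chi_b(z)=1$. If $z\in B_a$ and $\chi_a(z)=0$, then~\eqref{bounded} gives
$$
u_a(z)+\theta_a(z)\le u(z)+C+1+C_1|z|^2<u_b(z)+\theta_b(z),
$$
so the index $a$ does not contribute. Consequently, near any given
$z_0\in N_u$, the function $\Psi$ is the maximum of the $u_a+\theta_a$ over
the fixed set of indices $\{a\mid z_0\in B_a\}$. It is therefore locally
Lipschitz and strictly psh, and $u\le\Psi\le u+C'$ by~\eqref{bounded}.

If $z_0\in Q_j^r$, then $j\in S_a$ for all these indices by~\eqref{common}.
So~\eqref{descent} yields $\Psi(e^{sX_j}(z_0))\le\Psi(z_0)-s$ for small
$s>0$. Hence, $X_j\Psi(z_0)\le-1$ if $\Psi$ is differentiable at $z_0$,
which is the case almost everywhere.
\end{proof}

\subsection{Exhaustion functions}
We keep the notation of \S\ref{subsec-env}. The first application of
Proposition~\ref{envelope} is to the boundary distance.

\begin{thm}
\label{exhaustion}
Let $\Omega\Subset M$ be a pseudoconvex domain with an inward system, and
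let $Q_j\subset U_j$ be compact. There is a smooth strictly psh function
$\phi$ on $\Omega$ such that $\phi+\log d$ is bounded and $X_j\phi<0$ at all
points of $Q_j\cap\Omega$ sufficiently close to $\p\Omega$.
\end{thm}

\begin{proof}
As in~\cite{DF}, take a holomorphic retraction $\pi$ of a Stein neighbourhood
of $M$ in $\C^N$ onto~$M$, see \cite[\S3.3]{For}. The open set
$\pi^{-1}(\Omega)\subset\C^N$ is pseudoconvex. If $\check d$ is the Euclidean
distance to its complement, then $u:=-\log\check d\,|_\Omega$ is locally
Lipschitz and psh. We have $\check d\le d$ on $\Omega$ because $M-\Omega$ is
disjoint from $\pi^{-1}(\Omega)$. We also have $\check d\ge c\,d$ on $\Omega$ for some
$c>0$ because the differential of $\pi$ is bounded near $\conj\Omega$.
Thus, $u+\log d$ is bounded, and~\eqref{depth} shows that $u$ is
$C$-admissible for some~$C$.

Let $\Psi$ be given by Proposition~\ref{envelope}. Its domain $N_u$
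contains $\{0<d\le\delta\}$ for some $\delta>0$. Choose a constant $c_1$
exceeding $\Psi$ on $\{\delta/2\le d\le\delta\}$. The function equal to
$\max\{\Psi,c_1+|z|^2\}$ on $\{0<d\le\delta\}$ and to $c_1+|z|^2$ elsewhere is
locally Lipschitz and strictly psh on~$\Omega$. It coincides with $\Psi$ on
$\{0<d<2\delta'\}$ for some $\delta'>0$. Apply Lemma~\ref{Richberg} to it with
$\kappa=1$ and $E_j=Q_j\cap\{0<d\le\delta'\}$.
\end{proof}

To get a bounded function, we use the hyperconvexity theorem
of~\cite{WY, Har} in the form stated in \cite[Proposition~2.9]{NRS}:
{\it a relatively compact pseudoconvex domain with simple boundary in a
Stein manifold carries a negative continuous psh function tending to zero
at the boundary.} The passage from the functions $u_k$ to $w$ below is
modelled on the localisation argument of Kerzman and Rosay~\cite{KR}.

\begin{thm}
\label{bounded-exhaustion}
In the setting of Theorem~\textup{\ref{exhaustion}}, assume that $\p\Omega$ is
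simple. Then there is a smooth strictly psh function $\rho<0$ on $\Omega$
that tends to zero at $\p\Omega$ and satisfies $X_j\rho<0$ at all points of
$Q_j\cap\Omega$ sufficiently close to $\p\Omega$.
\end{thm}

\begin{proof}
Let $\psi_0$ be given by the hyperconvexity theorem, and let
$R>\max_{\conj\Omega}|z|^2$. The function
$\sum_{k\ge1}2^{-k}\max\{\psi_0,(|z|^2-R)/k\}$ is continuous, negative, and
strictly psh, and it tends to zero at~$\p\Omega$. Richberg's theorem and a
rescaling give a smooth psh function $\psi$ with $-1\le\psi<0$ and
$\psi\to0$ at~$\p\Omega$.

By~\eqref{depth}, we can choose inductively $s_0=-1$ and
$s_{k+1}\in[s_k/2,0)$ so that
$$
\psi(z)\le s_k\ \Longrightarrow\ \psi(g(z))\le s_{k+1}
$$
for all $z$ and $g$ as in~\eqref{depth}. The gaps $s_{k+1}-s_k$ decrease.
Hence, the function $f$ on $(-\infty,0)$ with $f(s_k)=k$ that is affine on
$(-\infty,s_1]$ and on each $[s_k,s_{k+1}]$ is convex and increasing.
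By construction, $f\circ\psi$ is $2$-admissible. Shifting the arguments of a
convex function to the left does not increase its increments, so all the
functions
$$
u_k:=f(\psi+s_k)
$$
are $2$-admissible as well. They increase with $k$, satisfy
$u_k\le f\circ\psi$ and $u_k<k$, and $u_k\to k$ at~$\p\Omega$.

Take $L$ and $C'$ from Proposition~\ref{envelope} for $C=2$. Put
$\mu:=\max_L f\circ\psi\ge0$ and fix $k_0>\mu+C'$. The open set
$N:=\{u_{k_0}>\mu+C'\}$ contains $\{0<d\le\delta\}$ for some $\delta>0$,
and $N\subset N_{u_k}$ for all $k\ge k_0$. Let $\Psi_k$ be the function associated
to $u_k$ by the proposition, and define on~$N$
$$
w_k:=\frac{\Psi_k-C'}{k}-1,\qquad w:=\sup_{k\ge k_0}w_k .
$$
Then
$$
\frac{u_k-C'}{k}-1\le w_k\le\frac{u_k}{k}-1<0 .
$$
In particular, $w_{k_0}>-1$, whereas $w_k\to-1$ locally uniformly as
$k\to\infty$. So $w$ is locally a maximum of finitely many $w_k$. It is
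therefore negative, locally Lipschitz, and strictly psh, and $X_jw$ is
locally bounded above by negative constants a.\,e.\ on $N\cap Q_j^r$.
The lower limit of $w$ at $\p\Omega$ is at least $-C'/k$ for every $k\ge k_0$, so
$w\to0$ there.

Choose $\eps>0$ with $\eps(|z|^2-R)>w$ on $\{\delta/2\le d\le\delta\}$.
Let $\wt w$ equal $\max\{w,\eps(|z|^2-R)\}$ on $\{0<d\le\delta\}$ and
$\eps(|z|^2-R)$ elsewhere in~$\Omega$. Then $\wt w=w$ near $\p\Omega$.
Apply Lemma~\ref{Richberg} to $\wt w$ with $\kappa=|\wt w|/2$ and with $E_j$
chosen as in the preceding proof.
\end{proof}

Theorem~\ref{thmB} follows from Proposition~\ref{examples}(a) and
Theorem~\ref{bounded-exhaustion}, with the sets $Q_j$ chosen to cover a
neighbourhood of~$\p\Omega$.

\section{Strictly pseudoconvex isotopies}

\subsection{Sublevel sets}
A smooth strictly psh function $\phi$ on $\Omega$ will be called
{\it adapted\/} to an inward field $X=\sum\lambda_jX_j$ if $\phi\to+\infty$
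at $\p\Omega$ and $X\phi<0$ near~$\p\Omega$. If $\Omega$ is pseudoconvex,
Theorem~\ref{exhaustion} with $Q_j=\supp\lambda_j$ provides such a function.

\begin{prop}
\label{isotopy}
Let $\phi$ be adapted to $X$. There exist $c_0>0$ and an isotopy of
homeomorphisms $h_\tau$ of $M$, $\tau\in[0,1]$, such that $h_0=\id$ and
$$
h_\tau(\conj\Omega)=\{\phi\le c_0/\tau\}\quad\text{for }\tau>0 .
$$
For $c\ge c_0$, the set $\{\phi<c\}$ is a smoothly bounded strictly pseudoconvex
domain diffeomorphic to~$\Omega$, with closure $\{\phi\le c\}$. The isotopy can be chosen
arbitrarily small and supported arbitrarily close to~$\p\Omega$.
\end{prop}

\begin{proof}
Let $H$ be the collar from Lemma~\ref{collar}. Choose $\eps>0$ so small
that $X\phi<0$ on $H(\p\Omega\times(0,\eps])$. The domain $\Omega$ is the
disjoint union of $H(\p\Omega\times(0,\eps))$ and the compact set
$e^{\eps X}(\conj\Omega)$. Take $c_0>0$ greater than the maximum of $\phi$
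on this compact set. Then $\phi$ has no critical values in $[c_0,\infty)$,
which gives the assertions about $\{\phi<c\}$.

For $p\in\p\Omega$, the function $s\mapsto\phi(H(p,s))$ decreases strictly
on $(0,\eps]$ from $+\infty$ to a value less than~$c_0$. So it takes the
value $c_0/\tau$ at a unique point $\sigma_\tau(p)\in(0,\eps)$.
The function $\sigma_\tau(p)$ is continuous in $(\tau,p)$ and tends to
$\sigma_0:=0$ uniformly as $\tau\to0$. Define
$$
h_\tau(H(p,s)):=H\bigl(p,\;s+(1-|s|/\eps)\,\sigma_\tau(p)\bigr)
\quad\text{for }|s|\le\eps,
$$
and let $h_\tau$ be the identity elsewhere. On each trajectory, this is an
increasing homeomorphism of $[-\eps,\eps]$ that maps $[0,\eps]$ onto
$[\sigma_\tau(p),\eps]$. Hence, $h_\tau$ is the required isotopy. Its size and
support shrink with~$\eps$.
\end{proof}

\subsection{Convexity of sublevel sets}
The holomorphically convex hull of a compact set $K\subset M$ consists of the
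points $p$ such that $|f(p)|\le\max_K|f|$ for all holomorphic functions $f$
on~$M$. The meromorphically convex hull is defined in the same way using
meromorphic functions regular on~$K$. For $M=\C^n$, these are the polynomially
and rationally convex hulls, see \cite[\S1]{NRS}.
Let $\wt K$ denote either hull. It is compact, and we need two further facts.

\begin{itemize}
\item[(i)] \cite[Theorems~1.1 and~1.4]{NRS}. If $U$ is open and disjoint
from $K$, and $\phi$ is psh near $\conj U$, then
$\phi(p)\le\max_{\p U\cap\wt K}\phi$ for all $p\in U\cap\wt K$.
\item[(ii)] \cite[Theorem~4.2]{NRS}. If $\Omega$ is pseudoconvex with
simple boundary, $K\subset\Omega$, and $\wt K\subset\conj\Omega$, then
$\wt K\subset\Omega$.
\end{itemize}

\begin{thm}
\label{main}
Let $\Omega$ be a relatively compact domain with uniformly simple boundary
in a Stein manifold $M$. Suppose that $\conj\Omega$ is holomorphically
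\textup{(}respectively, meromorphically\textup{)} convex. Then there is an
arbitrarily small isotopy of homeomorphisms $h_\tau$ of $M$ with $h_0=\id$
such that, for every $\tau\in(0,1]$, the set
$h_\tau(\conj\Omega)\subset\Omega$ is holomorphically \textup{(}respectively,
meromorphically\textup{)} convex and is the closure of a smoothly bounded
strictly pseudoconvex domain diffeomorphic to~$\Omega$.
\end{thm}

\begin{proof}
The set $\conj\Omega$ is an intersection of complements of complex
hypersurfaces, so its interior $\Omega$ is pseudoconvex, cf.\
\cite[proof of Lemma~5.8]{NRS}. Let $\phi$ be a function adapted to an inward
field. By Proposition~\ref{isotopy}, it remains to show that
$K:=\{\phi\le c\}$ coincides with its hull $\wt K$.

We argue as in \cite[Corollary~5.10]{NRS}. The hull lies in $\conj\Omega$ by
hypothesis and hence in $\Omega$ by~(ii). Choose $c'>\max_{\wt K}\phi$ and let
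$U:=\{c<\phi<c'\}$. Then $\phi\le c$ on $\p U\cap\wt K$, so
$U\cap\wt K=\varnothing$ by~(i). Thus, $\wt K=K$.
\end{proof}

Theorem~\ref{thmA} follows by Proposition~\ref{examples}(a).
In this case, (ii) can be replaced by Izzo's translation argument
\cite[Remark~5.9]{NRS}, which avoids hyperconvexity. Indeed, if
$p\in\wt K\cap\p\Omega$, there is a small vector $b$ with
$K+b\subset\Omega$ and $p+b\notin\conj\Omega$. But $p+b$ lies in the hull
of $K+b$, which is contained in~$\conj\Omega$.

\begin{rem}
\label{canonical}
The functions adapted to a given inward field form a convex set. Hence, their high
sublevel sets are smoothly isotopic through strictly pseudoconvex domains.
Under the hypotheses of Theorem~\ref{main}, the closures of these domains are holomorphically or
meromorphically convex by the proof above. If two inward fields come from
systems whose union is again an inward system, then
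Theorem~\ref{exhaustion} gives a function adapted to both. This applies to
any two systems from Proposition~\ref{examples}(a), and to any two from
Proposition~\ref{examples}(b). In each of these cases, $\Omega$
therefore determines a deformation class of Stein domains, and with it a
contact manifold homeomorphic to~$\p\Omega$.
\end{rem}

\subsection{Applications in $\C^2$}
The known restrictions on the boundaries of polynomially and rationally
convex sets now apply to continuous graphs.

\begin{cor}
Let $K\subset\C^2$ be the closure of a bounded domain with $C^0$ boundary.

If $K$ is polynomially convex and $\p K$ is a rational homology sphere, then
$K$ is homeomorphic to the closed ball and its interior is diffeomorphic
to~$\R^4$.

If $K$ is rationally convex, then $\p K$ admits no orientation preserving
homeomorphism to a non-trivial Brieskorn homology sphere, oriented as a
singularity link.
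\end{cor}

\begin{proof}
Mark and Tosun proved both assertions in the smooth category for closures
of strictly pseudoconvex domains \cite[Theorem~1.7 and Corollary~1.2]{MT}.
Apply their results to the set $h_1(K)$ from Theorem~\ref{thmA}, and recall that
a homeomorphism of smooth $3$-manifolds is isotopic to a diffeomorphism.
\end{proof}

\section{Locally flat boundaries}
\label{sec-flat}

A compact set $K\subset\C^n$ has {\it locally flat boundary\/} if every point
of $\p K$ has a neighbourhood $U$ such that the pair $(U,U\cap K)$ is
homeomorphic to $\R^{2n}$ with a closed half-space in it.
Closures of domains with simple boundary have this property.

\begin{proof}[Proof of Theorem~\textup{\ref{thmC}}]
Local flatness is preserved by ambient homeomorphisms, so it is necessary.
Conversely, let $K$ have locally flat boundary. If $n=1$, then $K$ is
isotopic to a smooth domain by the Schoenflies theorem. This suffices, since
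every compact set in $\C$ is rationally convex, and it is polynomially convex
exactly when its complement is connected. Assume now that $n\ge3$.

\smallskip
\noindent
1) By Brown's theorem~\cite{Br}, $\p K$ has a neighbourhood homeomorphic to
$\p K\times\R$. Since $\dim\p K\ge5$, the smooth structure on this
neighbourhood is isotopic to a product structure
\cite[Essay~I, Theorems~4.1 and~5.1]{KS}. By the isotopy extension
theorem~\cite{EK}, $K$ is ambiently isotopic to a compact domain $W$ with
smooth boundary.

\smallskip
\noindent
2) The interior $\Omega$ of $K$ is pseudoconvex, so it has a Morse exhaustion
function $\psi$ with all indices $\le n$. For a regular value $c$, the pair
$(\Omega,\{\psi\ge c\})$ is therefore $(n-1)$-connected. For large $c$, there are
nested open collars $N'\subset\{\psi\ge c\}\subset N$ of $\p K$ in~$\Omega$.
The inclusion $(\Omega,N')\to(\Omega,N)$ is a homotopy equivalence that factors
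through an $(n-1)$-connected pair. Hence, $(K,\p K)$ and $(W,\p W)$ are
$(n-1)$-connected.

By Wall's theorem~\cite{W}, if $(W,\p W)$ is $k$-connected and
$k\le\dim W-4$, then $W$ can be built on $\p W$ without handles of
index~$\le k$. Taking $k=n-1$ and turning the decomposition over, we obtain
a defining Morse function on $W$ with all indices~$\le n$.

\smallskip
\noindent
3) If $K$ is polynomially convex, then it has arbitrarily small neighbourhoods
$W'$ that are regular sublevel sets of strictly psh Morse exhaustion functions on
$\C^n$, see \cite[Theorem~1.3.8]{Sto}. For every abelian group $G$, Morse
theory gives $H_n(W';G)\cong H_{n+1}(\C^n,W';G)=0$. Since $K$ is a retract of
such a neighbourhood, $H_n(W;G)\cong H_n(K;G)=0$.

\smallskip
\noindent
4) Cieliebak and Eliashberg \cite[Theorems~1.2 and~1.3]{CE} proved that,
for $n\ge3$, a smooth compact domain in $\C^n$ with a defining Morse function
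having all indices $\le n$ is isotopic to a rationally convex smooth domain.
The latter can be made polynomially convex if $H_n(W;G)=0$ for all~$G$.
Theorem~\ref{thmA} then ensures that its boundary may be taken strictly pseudoconvex.
\end{proof}

\begin{rem}
\label{Gompf}
In $\C^2$, local flatness cannot replace the graph condition in our results on
pseudoconvex domains. Let $P$ be the Poincar\'e homology sphere.
Gompf \cite[\S1]{Go} obtained a bounded pseudoconvex domain in $\C^2$ with
locally flat boundary homeomorphic to $P\#\conj P$. This manifold has no tight
contact structure~\cite{EH}, so the closure of the domain is not homeomorphic
to the closure of a strictly pseudoconvex one. By Theorem~\ref{exhaustion} and
Proposition~\ref{isotopy}, this cannot happen for a $C^0$ boundary.
We do not know whether such an example can be rationally convex.
\end{rem}

\begin{thebibliography}{99}

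\bibitem{BZ} J. M. Ball, A. Zarnescu,
{\it Partial regularity and smooth topology-preserving approximations of rough domains},
Calc. Var. Partial Differential Equations {\bf 56} (2017); arXiv:1312.5156.

\bibitem{Br} M. Brown,
{\it Locally flat imbeddings of topological manifolds},
Ann. of Math. {\bf 75} (1962), 331--341.

\bibitem{Ch} B.-Y. Chen,
{\it Every bounded pseudoconvex domain with H\"older boundary is hyperconvex},
Bull. Lond. Math. Soc. {\bf 53} (2021), 1009--1015.

\bibitem{CE} K. Cieliebak, Y. Eliashberg,
{\it The topology of rationally and polynomially convex domains},
Invent. Math. {\bf 199} (2015), 215--238.

\bibitem{D1} J.-P. Demailly,
{\it Mesures de Monge--Amp\`ere et mesures pluriharmoniques},
Math. Z. {\bf 194} (1987), 519--564.

\bibitem{D2} J.-P. Demailly,
{\it Complex analytic and differential geometry}, online book, 2012.

\bibitem{DF} K. Diederich, J. E. Forn\ae ss,
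{\it Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions},
Invent. Math. {\bf 39} (1977), 129--141.

\bibitem{EK} R. D. Edwards, R. C. Kirby,
{\it Deformations of spaces of imbeddings},
Ann. of Math. {\bf 93} (1971), 63--88.

\bibitem{EH} J. B. Etnyre, K. Honda,
{\it On the nonexistence of tight contact structures},
Ann. of Math. {\bf 153} (2001), 749--766.

\bibitem{For} F. Forstneri\v c,
{\it Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{Go} R. E. Gompf,
{\it Creating Stein surfaces by topological isotopy}, arXiv:2002.02042.

\bibitem{Har} T. Harz,
{\it An answer to ``Hyperconvexity of pseudoconvex domains with continuous
boundaries'' by X.~Wang and C.~Yang}, arXiv:2611.33755.

\bibitem{KR} N. Kerzman, J.-P. Rosay,
{\it Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut},
Math. Ann. {\bf 257} (1981), 171--184.

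\bibitem{KS} R. C. Kirby, L. C. Siebenmann,
{\it Foundational essays on topological manifolds, smoothings, and triangulations},
Princeton Univ. Press, 1977.

\bibitem{MT} T. E. Mark, B. Tosun,
{\it On contact type hypersurfaces in $4$-space},
Invent. Math. {\bf 228} (2022), 493--534.

\bibitem{NRS} S. Nemirovski, J. Reppekus, N. Shcherbina,
{\it Hulls and boundaries}, arXiv:2605.25800.

\bibitem{NS} S. Nemirovski, K. Siegel,
{\it Rationally convex domains and singular Lagrangian surfaces in $\C^2$},
Invent. Math. {\bf 203} (2016), 333--358.

\bibitem{Sto} E. L. Stout,
{\it Polynomial convexity}, Birkh\"auser, 2007.

\bibitem{W} C. T. C. Wall,
{\it Geometrical connectivity.~I},
J. London Math. Soc. (2) {\bf 3} (1971), 597--604.

\bibitem{WY} X. Wang, C. Yang,
{\it Hyperconvexity of pseudoconvex domains with continuous boundaries},
arXiv:2611.30768.

\bibitem{Y} T. Yoshizawa,
{\it Stability theory by Liapunov's second method},
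Math. Soc. Japan, 1966.

\end{thebibliography}

\end{document}
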